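# Transfinite diameter, Chebyshev constant and energy via Fekete points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farkas and Nagy proved that the transfinite diameter, the Chebyshev constant and the Wiener energy of a compact set agree if the kernel satisfies the maximum principle, and that for continuous kernels this principle is also necessary. We derive both results from two elementary inequalities, obtained by adding a point to a Fekete system and by removing one. Neither Frostman's equilibrium theorem nor a minimax theorem is used, and the proof of the converse does not need continuity of the kernel.

*Mathematics Subject Classification:* 31C15.

## 1. Introduction

A classical theorem of Fekete and Szegő identifies the transfinite diameter of a compact plane set with its Chebyshev constant and its logarithmic capacity. All three notions have counterparts in the potential theory on locally compact spaces of Choquet [1], Fuglede [6] and Ohtsuka [9]. Building on Choquet's work, Farkas and Nagy showed that these counterparts coincide on compact sets when the kernel satisfies the maximum principle [2, Theorem 11]. For continuous kernels they also proved the converse [2, Theorem 18]. (Numbers refer to the arXiv version of [2].) This note gives a short, self-contained proof of both statements; see Theorems 4 and 7.

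The direct statement is obtained in [2] from the convergence of product measures, the existence of an energy minimiser, and the Frostman–Fuglede equilibrium theorem, the last two being quoted from [6]. Another route goes through the minimax description of the Chebyshev constant, see Ohtsuka [10], Farkas, Révész [3] and Horváth [7], and it too rests on the equilibrium theorem. The converse in [2] uses results on rendezvous numbers and invariant measures from [4], an induction over finite spaces, and an approximation argument that requires continuity.

We replace these tools by two estimates for Fekete points. Adding a point bounds their potential from below on the whole set. Removing a point bounds the potential of a limit measure from above on its support. The direct statement follows at once. The converse follows from the same estimates for kernels of the form $k(x,z)+g(x)+g(z)$.

Several ingredients are old. Lemmas 1 and 2 are classical, see Fekete [5] and Choquet [1], and they appear in [2] as well. Limits of Fekete measures are used in [1, 2] to bound the energy. Our shortcut is to bound the potential pointwise instead, using the argument behind the principle of descent (cf. [6, Lemma 2.2.1]). Fekete points in an external field are standard, see Saff, Totik [11]. Lemma 6 is a version of the Gauss variational method, by which Ninomiya [8] related the equilibrium principle to the maximum principle; see also [9]. We have not been able to consult Yamasaki's paper [12] on capacities and the maximum principle, and we claim no priority for dropping continuity from the converse.

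We now fix the setting. Let $X$ be a locally compact Hausdorff space. A *kernel* is a symmetric, lower semicontinuous (l.s.c.) function $k:X\times X\to\mathbb R\cup\{+\infty\}$. All sets $H,K\subset X$ below are non-empty. We write $\mathfrak M_1(H)$ for the Radon probability measures with compact support in $H$, and $\mu(f)$ for $\int f\,d\mu$. We use two standard facts about a compact set $K$: the set $\mathfrak M_1(K)$ is weak\*-compact, and the integral of an l.s.c. function on $K$ is the supremum of the integrals of its continuous minorants.

The *potential* of $\mu$ (an l.s.c. function), its *energy*, and the *Wiener energy* of $H$ are
$$
U^\mu(x)=\int k(x,z)\,d\mu(z),\qquad W(\mu)=\mu(U^\mu),\qquad w(H)=\inf_{\mu\in\mathfrak M_1(H)}W(\mu).
$$
Put $V(\mu)=\sup_{\operatorname{supp}\mu}U^\mu$, so that $W(\mu)\le V(\mu)$.

**Definition.** The *maximum principle* holds for $k$ if $U^\mu\le V(\mu)$ on $X$ for all $\mu\in\mathfrak M_1(X)$.

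The *counting measure* of $x_1,\dots,x_n$ is $\nu=\frac1n\sum_j\delta_{x_j}$. Points may always be repeated. For such $\nu$ and any $\mu\in\mathfrak M_1(X)$, symmetry of $k$ gives
$$
\mu(U^\nu)=\nu(U^\mu).\tag{1}
$$

**Definition.** Let $E_1(H)=0$ and, for $n\ge2$,
$$
E_n(H)=\inf_{x_1,\dots,x_n\in H}\ \sum_{i<j}k(x_i,x_j),\qquad D_n(H)=\binom n2^{-1}E_n(H).
$$
For $n\ge 1$ let $M_n(H)=\sup_\nu\inf_H U^\nu$, where $\nu$ runs over the counting measures of $n$ points of $H$. The *transfinite diameter* and the *Chebyshev constant* of $H$ are $D(H)=\lim D_n(H)$ and $M(H)=\lim M_n(H)$.

On a compact set $k$ is bounded below, and adding a constant to $k$ adds the same constant to $U^\mu$, $W$, $D_n$ and $M_n$. So we may assume $k\ge0$ whenever we work inside a fixed compact set.

## 2. Fekete points and Chebyshev constant

We first recall why the two limits exist, taking $k\ge0$. Omit each of $n+1$ points in turn and add the resulting pair sums. Every pair is counted $n-1$ times, so
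$$
(n-1)E_{n+1}\ge(n+1)E_n\qquad(n\ge2).\tag{2}
$$
Thus $D_n$ increases. Next, for $n\ge m$, repeat a system of $m$ points $\lfloor n/m\rfloor$ times and complete it arbitrarily to $n$ points. This gives $nM_n\ge\lfloor n/m\rfloor\, mM_m$, hence $\liminf M_n\ge M_m$ for every $m$. Therefore $M_n$ converges to its supremum:
$$
M(H)=\sup\Big\{\inf_H U^\nu:\ \nu\text{ a counting measure on }H\Big\}.\tag{3}
$$

Let $K$ be compact. By lower semicontinuity the infimum $E_n(K)$ is attained. A minimising system is called a *Fekete system*, and its counting measure a *Fekete measure*. We choose one Fekete measure $\nu_n$ for each $n$. The first estimate comes from adding a point.

**Lemma 1.** *Let $K$ be compact. If $E_n(K)<+\infty$, then*
$$
U^{\nu_n}\ge D_{n+1}(K)\quad\text{on }K.
$$
*Moreover, $D(K)\le M(K)$ always holds.*

*Proof.* Adjoining $x\in K$ to the Fekete system gives $E_{n+1}\le E_n+nU^{\nu_n}(x)$. Hence
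$$
nU^{\nu_n}(x)\ge E_{n+1}-E_n\ge\frac{2}{n+1}E_{n+1}=nD_{n+1}.
$$
The second inequality is trivial if $n=1$ or $E_{n+1}=+\infty$, and otherwise follows from (2).

For the last assertion we may suppose $M(K)<+\infty$. If $E_n$ is finite, then $D_{n+1}\le M(K)$ by (3), so $E_{n+1}$ is finite too. Starting from $E_1=0$, we get $D_{n+1}\le M(K)$ for all $n$. ∎

## 3. Fekete points and energy

One inequality between $D$ and $w$ is obtained by averaging.

**Lemma 2.** *If $K$ is compact, then $D(K)\le w(K)$.*

*Proof.* Let $\mu\in\mathfrak M_1(K)$. Integrating $E_n\le\sum_{i<j}k(x_i,x_j)$ with respect to $\mu$ in each variable in turn gives $D_n\le W(\mu)$. ∎

The second estimate comes from removing a point. It yields the opposite inequality and also takes the place of the equilibrium theorem.

**Lemma 3.** *Let $K$ be compact with $D(K)<+\infty$. Then some weak\* cluster point $\lambda\in\mathfrak M_1(K)$ of the sequence $(\nu_n)$ satisfies*
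$$
U^\lambda\le D(K)\quad\text{on }\operatorname{supp}\lambda .
$$

*Proof.* For $n\ge2$ put $d_n=(E_n-E_{n-1})/(n-1)$. Removing $x_i$ from a Fekete system $x_1,\dots,x_n$ leaves a pair sum of at least $E_{n-1}$. Hence
$$
\sum_{j\ne i}k(x_i,x_j)\le(n-1)d_n\qquad\text{for every }i.\tag{4}
$$
Since $D_n$ is the mean of $d_2,\dots,d_n$ with weights $1,\dots,n-1$, we have $\liminf d_n\le D(K)$. Choose an infinite set $N$ of indices along which $\limsup d_n\le D(K)$, and let $\lambda$ be a cluster point of $(\nu_n)_{n\in N}$.

Fix $x\in\operatorname{supp}\lambda$, a number $\varepsilon>0$, and $\varphi\in C(K)$ with $\varphi<k(x,\cdot)$ on $K$. The set $\{(x',z):\varphi(z)<k(x',z)\}$ is open in $K\times K$ and contains $\{x\}\times K$. By compactness it contains $G\times K$ for some open neighbourhood $G$ of $x$ in $K$.

As $\lambda(G)>0$, the conditions $\nu(G)>0$ and $\nu(\varphi)>\lambda(\varphi)-\varepsilon$ define a weak\* neighbourhood of $\lambda$ in $\mathfrak M_1(K)$. It contains $\nu_n$ for infinitely many $n\in N$. For each of these $n$ some Fekete point $x_i$ lies in $G$, so (4) gives
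$$
\lambda(\varphi)-\varepsilon<\nu_n(\varphi)\le\frac1n\Big(\varphi(x_i)+\sum_{j\ne i}k(x_i,x_j)\Big)\le\frac{\max\varphi+(n-1)d_n}{n}.
$$
Letting $n\to\infty$ along these indices and then $\varepsilon\to0$, we obtain $\lambda(\varphi)\le D(K)$. Taking the supremum over $\varphi$ gives $U^\lambda(x)\le D(K)$. ∎

## 4. Equality of the three quantities. An example

The three lemmas now give the direct part of the theorem of Farkas and Nagy.

**Theorem 4.** *Let $K\subset X$ be compact. Then $D(K)=w(K)$. If the kernel satisfies the maximum principle, then*
$$
D(K)=M(K)=w(K).
$$

*Proof.* Lemmas 1 and 2 give $D(K)\le M(K)$ and $D(K)\le w(K)$, so we may assume $D(K)<+\infty$. With $\lambda$ from Lemma 3,
$$
w(K)\le W(\lambda)\le V(\lambda)\le D(K).
$$
Under the maximum principle, (1) shows that every counting measure $\nu$ on $K$ satisfies
$$
\inf_K U^\nu\le\lambda(U^\nu)=\nu(U^\lambda)\le V(\lambda).\tag{5}
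$$
Hence $M(K)\le V(\lambda)\le D(K)$. ∎

In [2, Theorem 12] the equality is also asserted for arbitrary sets when the kernel is positive and finite. That supplementary statement needs a stronger hypothesis.

**Example 5.** Let $X=\{1,2,\dots\}$ be discrete, with $k(j,j)=2^j$ and $k(i,j)=0$ for $i\ne j$. Every potential vanishes off the support of its measure, so the maximum principle holds and $M(X)=0$. Systems of distinct points give $D(X)=0$. But $w(X)\ge1$, because the Cauchy–Schwarz inequality yields
$$
1=\Big(\sum_j\mu(\{j\})\Big)^2\le\sum_j2^{-j}\cdot\sum_j2^j\mu(\{j\})^2=W(\mu).
$$
(In the proof of [2, Lemma 7], each diagonal term should be counted $m(m-1)$ times rather than $m-1$ times.)

*Remark.* The equality does hold for an arbitrary set $H$ if $k\ge0$ satisfies the maximum principle and $k(x,x)\le C<+\infty$ on $H$. Testing $W$ on counting measures gives $w(H)\le D_n(H)+C/n$, so $w(H)\le D(H)$. If $c>M(H)$, then by (3) we can choose points of $H$ successively with $\sum_{j\le n}k(x_{n+1},x_j)\le cn$. This gives $D_n(H)\le c$, so $D(H)\le M(H)$. Finally, for $\mu\in\mathfrak M_1(H)$ of finite energy, Lemmas 2 and 3 provide $\lambda\in\mathfrak M_1(\operatorname{supp}\mu)$ with $V(\lambda)\le W(\mu)$. Then (5), with $H$ in place of $K$, gives $M(H)\le w(H)$.

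## 5. External fields and the maximum principle

For the converse we apply the same lemmas to perturbed kernels. If $K$ is compact and $g\in C(K)$, then
$$
k_g(x,z)=k(x,z)+g(x)+g(z)
$$
is a kernel on $K$. We denote its diameters by $D_n^g$ and $D^g$. The $k_g$-potential of $\nu\in\mathfrak M_1(K)$ is $U^\nu+g+\nu(g)$, and its $k_g$-energy is $W(\nu)+2\nu(g)$.

Suppose that $w(K)<+\infty$. Then $D^g(K)<+\infty$ by Lemma 2. By Lemmas 1 and 3, the Fekete measures $\nu_n$ of $k_g$ ($n\ge2$) and one of their cluster points $\lambda$ satisfy
$$
U^{\nu_n}+g+\nu_n(g)\ge D_n^g(K)\quad\text{on }K,\tag{6}
$$
$$
U^{\lambda}+g+\lambda(g)\le D^g(K)\quad\text{on }\operatorname{supp}\lambda.\tag{7}
$$
A negative field $g$ will locate a set on which $M>D$. A positive one will produce a counting measure that proves this inequality.

**Lemma 6.** *Let $k\ge0$. Suppose that $U^\mu(y)>V(\mu)$ for some $\mu\in\mathfrak M_1(X)$ and $y\in X$, and put $K=\operatorname{supp}\mu$. Then there are $\eta>0$, $f\in C(K)$ with $0\le f\le k(\cdot,y)$, and $\lambda\in\mathfrak M_1(K)$ such that*
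$$
U^\lambda\le f-2\eta\quad\text{on }\operatorname{supp}\lambda.\tag{8}
$$

*Proof.* We have $w(K)\le V(\mu)<+\infty$. Choose a continuous $f$ on $K$ with $0\le f\le k(\cdot,y)$ and $2\eta:=\mu(f)-V(\mu)>0$. Take $g=-f$ and integrate (6) with respect to $\mu$. By (1),
$$
D_n^{g}(K)+\nu_n(f)\le\nu_n(U^\mu)-\mu(f)\le-2\eta .
$$
The cluster point $\lambda$ in (7) therefore satisfies $D^{g}(K)+\lambda(f)\le-2\eta$. Inserting this in (7) gives (8). ∎

**Theorem 7.** *If $M(L)=D(L)$ for every compact $L\subset X$, then the kernel satisfies the maximum principle.*

*Proof.* Suppose instead that $U^\mu(y)>V(\mu)$ for some $\mu$ and $y$. Restricting to $\operatorname{supp}\mu\cup\{y\}$ and adding a constant, we may assume $k\ge0$. Take $\eta$, $f$ and $\lambda$ from Lemma 6, and put
$$
S=\operatorname{supp}\lambda,\qquad L=S\cup\{y\}.
$$
By Lemma 2 and (8), $D(L)\le D(S)\le w(S)\le\lambda(f)<+\infty$. It thus suffices to show that $M(L)>D(S)$.

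Fix an integer $m\ge1$ with $\lambda(f)\le m\eta$, and take $g=f/m$ on $S$. Let $n\ge2$, and let $\nu$ be an $n$-point Fekete measure of $S$ for $k_g$. Splitting the pair sum of its Fekete system into the contributions of $k$ and of $g$, we see that $D_n^g(S)\ge D_n(S)+2\nu(g)$. So (6), applied on $S$, gives
$$
U^\nu+\frac fm\ \ge\ c:=D_n(S)+\frac{\nu(f)}m\quad\text{on }S.\tag{9}
$$
Integrate this with respect to $\lambda$. By (1), (8) and the choice of $m$,
$$
D_n(S)\le c\le\nu(U^\lambda)+\frac{\lambda(f)}m\le\nu(f)-\eta.\tag{10}
$$
In particular $U^\nu(y)\ge\nu(f)\ge c$. Together with (9) and $k(y,y)\ge0$, this shows that
$$
U^\nu+\frac1m\,k(\cdot,y)\ge c\quad\text{on all of }L.
$$

Now $\rho=(m\nu+\delta_y)/(m+1)$ is a counting measure on $L$: take each Fekete point $m$ times, and take $y$ exactly $n$ times. By (3) and (10),
$$
M(L)\ge\inf_L U^\rho\ge\frac{mc}{m+1}=\frac{mD_n(S)+\nu(f)}{m+1}\ge D_n(S)+\frac{\eta}{m+1}.
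$$
Since $m$ and $\eta$ do not depend on $n$, letting $n\to\infty$ gives $M(L)>D(S)\ge D(L)$, a contradiction. ∎
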